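# Critical regularity for the interaction between a compressible Navier–Stokes–Fourier fluid and a damped plate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a viscous heat conducting gas in a three-dimensional container, part of whose wall is a clamped, structurally damped plate. Maity and Takahashi constructed strong solutions of this system for subcritical data. We prove local well-posedness for large data, and global existence near flat or curved equilibria, in scaling critical Besov spaces and without compatibility conditions. The plate data may be taken in $B^{2/r+1}_{r,1}\times B^{2/r-1}_{r,1}$ for every $r<4$. This range is optimal: for $r\ge4$, the heat produced by the vibrations of the plate causes norm inflation and nonexistence.

## 1. Introduction

Let $\mathcal F\subset\mathbb R^3$ be a smooth bounded domain lying locally below a flat piece $\Gamma_S=\mathcal S\times\{0\}$ of its boundary, with $\mathcal S\subset\mathbb R^2$ smooth. The wall $\Gamma_0=\partial\mathcal F\setminus\overline{\Gamma_S}$ is rigid. A vertical displacement $\eta$ turns $\Gamma_S$ into the graph of $\eta$, and $\mathcal F$ into a domain $\mathcal F(\eta)$. The density, velocity and temperature of the fluid and the displacement satisfy

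$$
\begin{cases}
\partial_t\tilde\rho+\operatorname{div}(\tilde\rho\tilde v)=0,\qquad \tilde\rho(\partial_t+\tilde v\cdot\nabla)\tilde v=\operatorname{div}\mathbb T&\text{in }\mathcal F(\eta(t)),\\
c_v\tilde\rho(\partial_t+\tilde v\cdot\nabla)\tilde\vartheta-\kappa\Delta\tilde\vartheta=\mathbb T:\nabla\tilde v&\text{in }\mathcal F(\eta(t)),\\
\partial_{tt}\eta+\Delta_s^2\eta-\Delta_s\partial_t\eta=-\mathbb T(t,s,\eta)[-\nabla_s\eta,1]^\top\cdot e_3-\pi_e&\text{in }\mathcal S,
\end{cases}\tag{1.1}
$$

$$
\tilde v(t,s,\eta)=\partial_t\eta\,e_3,\qquad \tilde v|_{\Gamma_0}=0,\qquad \partial_n\tilde\vartheta|_{\partial\mathcal F(\eta)}=0,\qquad \eta|_{\partial\mathcal S}=\partial_n\eta|_{\partial\mathcal S}=0.\tag{1.2}
$$

Here
$$\mathbb T=\mathbb S(\nabla\tilde v)-(R_0\tilde\rho\tilde\vartheta+\pi_0)I,\qquad \mathbb S(G)=\mu(G+G^\top)+\alpha(\operatorname{tr}G)I.$$
The constants $R_0,c_v,\kappa,\mu$ and $\nu:=\alpha+2\mu/3$ are positive, and $\pi_0,\pi_e\in\mathbb R$. The initial displacement and velocity of the plate are denoted by $\eta_1^0$ and $\eta_2^0$.

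When the exterior pressure $\pi_e$ vanishes, this is the system of Maity and Takahashi [16]. They take $p_0>2$ and $q_0>3$ with $\frac1{p_0}+\frac1{2q_0}\ne\frac12$, and data
$$
\tilde\rho^0\in W^{1,q_0},\qquad \tilde v^0,\ \tilde\vartheta^0,\ \eta_2^0\in B^{2-2/p_0}_{q_0,p_0},\qquad \eta_1^0\in B^{4-2/p_0}_{q_0,p_0}\tag{1.3}
$$
subject to compatibility conditions. They obtain a unique local strong solution. It is global if the data are close, in the norms (1.3), to an equilibrium with a flat plate.

We recall some related results. Strong solutions for barotropic fluids with an elastic wall are constructed in [17, 15, 18], and in [5] with a slip condition. Weak solutions for heat conducting fluids are obtained in [7]. Breit and Ngougoue Ngougoue [6] treat a heat conducting fluid in a viscoelastic shell, with fluid data in $H^3$ and shell data in $H^5\times H^3$. They list existence for less regular data as an open problem, even for plates.

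In the absence of a structure, well-posedness in critical Besov spaces with Lebesgue exponent $q<6$ is due to Chikami and Danchin [9] for the full system in $\mathbb R^3$, and to Danchin and Tolksdorf [11] for the barotropic system in a smooth bounded domain. Chen, Miao and Zhang [8] used viscous heating to prove ill-posedness in $\mathbb R^3$. Critical Besov spaces also appear in the very recent preprint [22] on a fully deformable viscoelastic shell. We have not been able to compare it in detail with the present work, and we use nothing from it.

The contributions of this article are the following.

- Both theorems of [16] are brought down to critical regularity. The initial wall is in general only $C^1$, the initial energy may be infinite, and no compatibility condition is needed.
- The global result covers curved equilibria and requires smallness only in critical norms.
- The range of critical spaces for the plate is determined exactly, including the endpoint.

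### 1.1. Notation

The exponents $q$ of the fluid and $r$ of the plate satisfy
$$
3<q<6,\qquad 2<r\le q,\qquad \frac1q+\frac1r>\frac12,\qquad\text{and we set }\ \sigma=\frac3q\in\Big(\frac12,1\Big).\tag{1.4}
$$
Every $r\in(2,4)$ and every $q\in(3,6)$ occurs in such a pair. For $q=r$ the condition is $3<q<4$. Critical spaces with smaller exponents embed into these ones.

We denote by $B^\tau_{a,b}(\Omega)$ the restriction to $\Omega$ of $B^\tau_{a,b}(\mathbb R^d)$, and by $\tilde B^\tau_{a,b}(\Omega)$ the elements of $B^\tau_{a,b}(\mathbb R^d)$ supported in $\overline\Omega$. Functions are regarded as elements of the latter after extension by zero. We abbreviate $B^\tau=B^\tau_{q,1}(\mathcal F)$ and $\tilde B^\tau=\tilde B^\tau_{q,1}(\mathcal F)$, for scalars, vectors and matrices alike. The function $\mathcal T\zeta$ equals $\zeta e_3$ on $\Gamma_S$ and $0$ on $\Gamma_0$, and $\mathcal H\zeta$ is its harmonic extension to $\mathcal F$. Set
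$$
\mathcal X_S=\tilde B^{2/r+1}_{r,1}(\mathcal S)\times\tilde B^{2/r-1}_{r,1}(\mathcal S),\qquad 
\mathcal D_S=\big(B^{2/r+3}_{r,1}(\mathcal S)\cap W_0^{2,r}(\mathcal S)\big)\times\tilde B^{2/r+1}_{r,1}(\mathcal S),
$$
$$
\mathcal X=B^{\sigma-1}\times\tilde B^{\sigma-2}\times\mathcal X_S,\qquad 
\mathcal D=\{[v,K,\eta,\zeta]\in B^{\sigma+1}\times B^\sigma\times\mathcal D_S\ ;\ v|_{\partial\mathcal F}=\mathcal T\zeta\},
$$
$$
\mathcal W_T=L^1(0,T;\mathcal D)\cap W^{1,1}(0,T;\mathcal X).
$$
The norm of $\mathcal W_T$, and of similar spaces, includes the supremum in time of the $\mathcal X$ norm.

A displacement $\eta\in\tilde B^{2/r+1}_{r,1}(\mathcal S)$ is $C^1$ and clamped. We call it *admissible* if $\mathrm{Id}+\mathcal T\eta$ extends from $\partial\mathcal F$ to an orientation preserving $C^1$ embedding $Y$ of $\overline{\mathcal F}$. Then $\mathcal F(\eta)=Y(\mathcal F)$. The geometric hypothesis of [16] implies admissibility [16, §3.1].

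The embedding can always be chosen in $B^{\sigma+1}$. Indeed $\mathcal H\eta\in B^{\sigma+1}\subset C^1(\overline{\mathcal F})$ by (2.3) below. So $Y-\mathrm{Id}-\mathcal H\eta$ is $C^1$ and vanishes on $\partial\mathcal F$, and we replace it by a $C^1$-close smooth function vanishing on $\partial\mathcal F$.

Fix such an embedding $X^0\in B^{\sigma+1}$ for $\eta_1^0$. As in [16], regularity is measured after composition with the flow $X$ of $\tilde v$ starting from $X^0$. We write $\rho,v,\vartheta$ for the composed fields and set
$$
m=\rho^0\det\nabla X^0,\qquad K=m\big(c_v\vartheta+\tfrac12|v|^2\big),\qquad U=[v,K,\eta,\partial_t\eta].
$$
Thus $K$ is the total energy along the flow, introduced in [9]. The data are $\rho^0$ and $U^0=[v^0,K^0,\eta_1^0,\eta_2^0]$. A *solution* on $[0,T]$ is a function $U\in\mathcal W_T$ that satisfies the Lagrangian form (3.4) of the equations, and for which $X(t)=X^0+\int_0^tv$ is a $C^1$ embedding for each $t$.

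### 1.2. Statement of the main results

**Theorem 1.1.** *Assume (1.4). Let $\rho^0\in B^\sigma$ with $\min\rho^0>0$, and let $U^0\in\mathcal X$ with $\eta_1^0$ admissible. Then there is a unique maximal solution, defined on $[0,T_*)$ with $T_*>0$. Its density is positive and continuous in time with values in $B^\sigma$. Moreover, for every $T<T_*$:*

1. *The map $(X^0,\rho^0,U^0)\mapsto U\in\mathcal W_T$ is defined and smooth near the given data.*
2. *$U\in C^\infty((0,T];\mathcal D)$ and $\vartheta\in C^0((0,T];W^{1,a}(\mathcal F))$ for all $a<\infty$. Equations (1.1)–(1.2) hold weakly for $t>0$.*
3. *If $v^0\in L^a$ and $\vartheta^0\in L^{a/2}$ for some $a>3$, and $\vartheta^0$ is bounded below, then $\vartheta$ is bounded below on $(0,T]\times\mathcal F$. It is positive if $\pi_0=0$ and $\inf\vartheta^0>0$.*
4. *If $\pi_e=0$, the data satisfy the hypotheses of [16, Theorem 1.1], and $X^0$ is chosen as there, then the solution has the $L^{p_0}$–$L^{q_0}$ regularity of that theorem on all of $(0,T)$.*

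Let $w$ be the clamped solution of $\Delta_s^2w=1$. Positive constants $\bar\rho,\bar\vartheta$ determine an equilibrium with zero velocity and
$$\bar\pi=R_0\bar\rho\bar\vartheta+\pi_0,\qquad \bar\eta=(\bar\pi-\pi_e)w.\tag{1.5}$$

**Theorem 1.2.** *Assume (1.4). Suppose that $\bar\pi\ge0$ and that $\bar\eta$ is admissible, with embedding $\bar X\in B^{\sigma+1}$. Take $X^0=\bar X+\mathcal H(\eta_1^0-\bar\eta)$. There are $\beta,R,C>0$ such that, if*
$$
\delta:=\|\rho^0-\bar\rho\|_{B^\sigma}+\|U^0-[0,c_vm\bar\vartheta,\bar\eta,0]\|_{\mathcal X}\le R,
$$
*then $T_*=\infty$, and there is an equilibrium $(\rho_\infty,\vartheta_\infty,\eta_\infty)$ satisfying*
$$
|\rho_\infty-\bar\rho|+|\vartheta_\infty-\bar\vartheta|+\|e^{\beta t}(\rho-\rho_\infty)\|_{W^{1,1}(0,\infty;B^\sigma)}+\|e^{\beta t}(U-U_\infty)\|_{\mathcal W_\infty}\le C\delta,
$$
*where $U_\infty=[0,c_vm\vartheta_\infty,\eta_\infty,0]$.*

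The last theorem concerns *Lipschitz solutions* (Definition 5.1). These have $\nabla v,\vartheta\in L^1(0,T;L^\infty)$ and a temperature bounded below. The class does not depend on $q$ or $r$. When $r<4$ and the fluid starts from a constant state at rest under a flat plate, Theorem 1.1 provides such a solution for every $\eta_2^0\in\tilde B^{2/r-1}_{r,1}(\mathcal S)$.

**Theorem 1.3.** *Let $\rho^0=\bar\rho>0$, $\eta_1^0=0$ and $X^0=\mathrm{Id}$. There are $\varepsilon_0>0$ and smooth functions $\zeta_n$, supported in a fixed compact subset of $\mathcal S$, with the following properties. The series $\sum\zeta_n$ converges absolutely in $\tilde B^{2/r-1}_{r,1}(\mathcal S)$ for all $r\ge4$, and in $\tilde B^\tau_{\infty,1}(\mathcal S)$ for all $\tau<-1/2$. Furthermore:*

1. *For $\eta_2^0=\sum\zeta_n$ there is no Lipschitz solution on any interval $(0,T)$, whatever the initial velocity and temperature of the fluid.*
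2. *For $v^0=0$, $\vartheta^0=\bar\vartheta$, $\eta_2^0=\zeta_n$ and $n$ large, the solution of Theorem 1.1 satisfies*
$$
T_*\le\frac1n,\quad\text{or}\quad\int_0^{1/n}\|\nabla v\|_{L^\infty}\,dt>\varepsilon_0,\quad\text{or}\quad\int_0^{1/n}\|\vartheta\|_{L^\infty}\,dt\ge n.
$$

**Remark 1.4.**

1. The spaces are critical for the scaling $(\rho,v,\vartheta,\eta)\to(\rho,\lambda v,\lambda^2\vartheta,\lambda^{-1}\eta)(\lambda^2t,\lambda\,\cdot)$. The displacement needs a little more than $3/2$ derivatives, against more than $3$ in (1.3). The data (1.3) are now allowed for all $p_0>1$ and $q_0>3$, and the traces of the velocities need not match.
2. Theorem 1.2 of [16] is the case $\bar\pi=\pi_e=0$, with smallness and decay measured in stronger norms. For a perfect gas, $\pi_0=0$, our result covers every admissible equilibrium. It also allows large kinetic energy, for instance $\eta_2^0=N^\gamma g(s)\cos Ns_1$ with $g\in C_c^\infty(\mathcal S)$, $\gamma<1/2$ and $N$ large.
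3. For $4\le a\le\infty$, plate velocities in $\tilde B^\tau_{a,b}(\mathcal S)$ fall under Theorem 1.1 if $\tau>-1/2$, and under Theorem 1.3 if $\tau<-1/2$. We do not decide the case $\tau=-1/2$, $a>4$. Nor do we claim that the restrictions on $q$ in (1.4) are necessary when $r<4$.

We use the change of variables and the triangular linearization of [16], the unknown $K$ of [9], and the approach of [11] to maximal $L^1$ regularity. The new term is the work of the plate on the fluid. It enters the equation for $K$ as a distribution carried by $\Gamma_S$, and it is the source of the condition $r<4$.

Section 2 collects the tools. Theorems 1.1, 1.2 and 1.3 are proved in Sections 3, 4 and 5 respectively.

## 2. Some background on Besov spaces and maximal $L^1$ regularity

We use the following standard facts [4, Chapter 2], [21]. The space $B^\sigma$ embeds in $C^0(\overline{\mathcal F})$, smooth functions are dense in it, and
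$$
\|fg\|_{B^\tau}\le C\|f\|_{B^\sigma}\|g\|_{B^\tau}\quad(-\sigma<\tau\le\sigma),\qquad \|v\|_{B^\sigma}^2\le C\|v\|_{B^{\sigma-1}}\|v\|_{B^{\sigma+1}}.\tag{2.1}
$$
This applies to $\tau=\sigma-1$ and $\tau=\pm1/2$. A nowhere vanishing element of the algebra $B^\sigma$ is invertible in it, by the characterization through first differences.

For $-1+1/a<\tau<1/a$, extension by zero identifies $B^\tau_{a,1}(\Omega)$ with $\tilde B^\tau_{a,1}(\Omega)$, and $C_c^\infty(\Omega)$ is dense. Hence
$$\operatorname{Div}f:=\operatorname{div}(1_{\mathcal F}f)$$
is bounded from $B^{\sigma-1}$ to $\tilde B^{\sigma-2}$. Writing an equation with $\operatorname{Div}$ incorporates the conormal boundary condition. Ehrling's lemma gives, for each $\varepsilon>0$,
$$
\|v\|_{B^{3/2}}\le\varepsilon\|v\|_{B^{\sigma+1}}+C_\varepsilon\|v\|_{B^{\sigma-1}},\qquad \|K\|_{B^{1/2}}\le\varepsilon\|K\|_{B^\sigma}+C_\varepsilon\|K\|_{\tilde B^{\sigma-2}}.\tag{2.2}
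$$

The trace maps $B^\sigma$ into $B^{2/q}_{q,1}(\mathcal S)$, and $B^{1/2}$ into $L^q(\mathcal S)\subset\tilde B^{2/r-1}_{r,1}(\mathcal S)$. By transposition of the trace theorem, $g\mapsto g\otimes\delta_{y_3=0}$ maps $B^{2/q-1}_{q,1}(\mathbb R^2)$ into $B^{\sigma-2}_{q,1}(\mathbb R^3)$. Harmonic extension maps $B^{\tau-1/q}_{q,1}(\partial\mathcal F)$ into $B^\tau$ for every real $\tau$ [14]. Since $r\le q$, it follows that
$$
\mathcal H:\tilde B^{2/r\pm1}_{r,1}(\mathcal S)\to B^{\sigma\pm1}\quad\text{is bounded}.\tag{2.3}
$$

For a matrix field $\Sigma$, define
$$
\mathcal P(\Sigma;v,\zeta)=\operatorname{Div}(\Sigma^\top v)+(\Sigma_{33}\,\zeta)\otimes\delta_{y_3=0}.
$$
Suppose that $\Sigma\in B^\sigma$ has bounded divergence and that $v\in B^{\sigma+1}$ equals $\mathcal T\zeta$ on $\partial\mathcal F$. Then the Gauss–Green formula gives
$$
\mathcal P(\Sigma;v,\zeta)=v\cdot\operatorname{div}\Sigma+\Sigma:\nabla v.\tag{2.4}
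$$

**Lemma 2.1.** *Under (1.4),*
$$
\|\mathcal P(\Sigma;v,\zeta)\|_{\tilde B^{\sigma-2}}\le C\|\Sigma\|_{B^\sigma}\big(\|v\|_{B^{\sigma-1}}+\|\zeta\|_{\tilde B^{2/r-1}_{r,1}}\big).
$$
*For smooth $v$ and $\zeta$, the left side is also at most $C_{v,\zeta}\|\Sigma\|_{B^{1/2}}$.*

*Proof.* By the facts above, it suffices to prove that on $\mathbb R^2$
$$\|fg\|_{B^{2/q-1}_{q,1}}\le C\|f\|_{B^{2/q}_{q,1}}\|g\|_{B^{2/r-1}_{r,1}}.$$
The two paraproducts in Bony's decomposition satisfy this bound, since $f\in L^\infty$ and $g\in B^{2/q-1}_{q,1}\subset B^{-1}_{\infty,1}$. Let $1/a=1/q+1/r$. The sum of the regularity indices is $2/a-1>0$. The remainder is therefore bounded in $B^{2/a-1}_{a,1}\subset B^{2/q-1}_{q,1}$. ∎

Let $E_1\hookrightarrow E_0$ be Banach spaces. An operator $P\in\mathcal L(E_1,E_0)$ has *property (MR)* if, for every finite $T$, the map $u\mapsto(\partial_tu-Pu,u(0))$ is an isomorphism from $\mathcal E_T=L^1(0,T;E_1)\cap W^{1,1}(0,T;E_0)$ onto $L^1(0,T;E_0)\times E_0$. Extending source terms by zero shows that the inverse is bounded uniformly for $T\le1$.

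**Theorem 2.2** (Da Prato–Grisvard [10]; see [11, §2]). *Let $P$ generate an analytic semigroup on $E$, and let $0<\theta<1$. Then $P$ has (MR) with $E_0=(E,D(P))_{\theta,1}$ and $E_1=(D(P),D(P^2))_{\theta,1}$.*

**Proposition 2.3.** *(a) Let $(P_\tau)_{\tau\in[0,1]}$ be a continuous path in $\mathcal L(E_1,E_0)$ such that $P_0$ has (MR). Suppose that*
$$
\|u\|_{\mathcal E_T}\le C_\tau\big(\|u(0)\|_{E_0}+\|\partial_tu-P_\tau u\|_{L^1(E_0)}+\|u\|_{L^1(E_0)}\big)\qquad(T\le1).\tag{2.5}
$$
*Then $P_1$ has (MR). In particular, (MR) is preserved by adding an operator $Q$ such that $\|Qu\|_{E_0}\le\varepsilon\|u\|_{E_1}+C_\varepsilon\|u\|_{E_0}$ for every $\varepsilon>0$.*

*(b) An operator with (MR) generates an analytic semigroup on $E_0$ with domain $E_1$.*

*Proof.* (a) Gronwall's lemma removes the last term of (2.5), and the method of continuity applies. Longer intervals follow by iteration.

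(b) Apply the (MR) estimate on $(0,1)$ to $e^{\lambda t}z$. For $\operatorname{Re}\lambda\ge0$ and $|\lambda|$ large, this gives $|\lambda|\|z\|_{E_0}+\|z\|_{E_1}\le C\|(\lambda-P)z\|_{E_0}$. The solution operators $S(t)$ satisfy
$$\int_n^{n+1}\|S(t)z\|_{E_1}\,dt\le C\|S(n)z\|_{E_0}.\tag{2.6}$$
So their Laplace transform converges in $E_1$ for large $\operatorname{Re}\lambda$, and it inverts $\lambda-P$. ∎

## 3. Local in time existence

### 3.1. Change of variables and linearization

Put $F^0=\nabla X^0$ and
$$
F=F^0+\int_0^t\nabla v,\quad J=\det F,\quad\mathbb B=\operatorname{Cof}F,\quad\mathbb A=\frac{\mathbb B^\top\mathbb B}J,\quad G=\nabla v\,F^{-1}.\tag{3.1}
$$
Conservation of mass and the definition of $K$ give the density, temperature and Piola stress:
$$
\rho=\frac mJ,\qquad\vartheta=\frac K{c_vm}-\frac{|v|^2}{2c_v},\qquad\Sigma=\big(\mathbb S(G)-(R_0\rho\vartheta+\pi_0)I\big)\mathbb B.\tag{3.2}
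$$
The temperature equation and its boundary condition become
$$
c_vm\,\partial_t\vartheta-\kappa\operatorname{Div}(\mathbb A\nabla\vartheta)=\Sigma:\nabla v=J\,\mathbb S(G):G-(R_0m\vartheta+\pi_0J)\operatorname{tr}G.\tag{3.3}
$$
On $\Gamma_S$ we have $X=(s,\eta)$, hence $\mathbb Be_3=[-\nabla_s\eta,1]^\top$. In view of (2.4), system (1.1)–(1.2) takes the following form for $U=[v,K,\eta,\zeta]$:
$$
\partial_tU=\mathcal G(U):=\begin{bmatrix}m^{-1}\operatorname{div}\Sigma\\ \kappa\operatorname{Div}(\mathbb A\nabla\vartheta)+\mathcal P(\Sigma;v,\zeta)\\ \zeta\\ -\Delta_s^2\eta+\Delta_s\zeta-\Sigma_{33}-\pi_e\end{bmatrix},\qquad U(0)=U^0.\tag{3.4}
$$

If $U\in\mathcal W_T$ and $J>0$, then (2.1) gives $F\in C^0([0,T];B^\sigma)$ and $\vartheta,\Sigma\in L^1(0,T;B^\sigma)$. By Lemma 2.1, the map $(F^0,m,U)\mapsto\mathcal G(U)\in L^1(0,T;\mathcal X)$ is composed of bounded multilinear maps and inversions in $C^0([0,T];B^\sigma)$. It is therefore smooth.

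The next statement assumes no relation between $F^0$ and $\eta_1^0$.

**Theorem 3.1.** *Let $F^0,m\in B^\sigma$ satisfy $\det F^0>0$ and $m>0$ on $\overline{\mathcal F}$, and let $U^0\in\mathcal X$. Then (3.4) has a unique maximal solution with $J>0$. On every compact interval $[0,T]$ of existence, $U\in\mathcal W_T$ depends smoothly on $(F^0,m,U^0)$, and $U\in C^\infty((0,T];\mathcal D)$.*

For time independent $F,m$ as in the theorem, we define
$$
\Sigma_{\rm lin}U=\Big(\mathbb S(\nabla vF^{-1})-\frac{R_0K}{c_vJ}I\Big)\mathbb B,\qquad L_2K=\frac\kappa{c_v}\operatorname{Div}\Big(\mathbb A\nabla\frac Km\Big),
$$
$$
A_S[\eta,\zeta]=[\zeta,-\Delta_s^2\eta+\Delta_s\zeta],\qquad\mathcal AU=\big[m^{-1}\operatorname{div}\Sigma_{\rm lin}U,\ L_2K,\ A_S[\eta,\zeta]\big].
$$

### 3.2. Maximal $L^1$ regularity of a linear system

**Theorem 3.2.** *The operator $\mathcal A$ has (MR) with $E_0=\mathcal X$ and $E_1=\mathcal D$.*

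Coefficients can be frozen at critical regularity thanks to the following lemma.

**Lemma 3.3.** *Let $\chi\in C_c^\infty(\mathbb R^3)$, $y_0\in\overline{\mathcal F}$ and $\chi_\ell=\chi((\cdot-y_0)/\ell)$. For $f\in B^\sigma$, we have $\|\chi_\ell(f-f(y_0))\|_{B^\sigma}\to0$ as $\ell\to0$.*

*Proof.* By scaling, $\chi_\ell$ is bounded in $B^\sigma$ for $\ell\le1$. By (2.1) and density we may assume that $f$ is smooth. Then $\chi_\ell(f-f(y_0))=\ell f_\ell((\cdot-y_0)/\ell)$ with $f_\ell$ bounded in $C_c^\infty$, so the norm is $O(\ell)$. ∎

*Proof of Theorem 3.2.* **Step 1: the plate.** By [13, Theorem 5.1], $A_S$ is invertible and generates an analytic semigroup on $W_0^{2,r}\times L^r$, with domain $(W^{4,r}\cap W_0^{2,r})\times W_0^{2,r}$. Since $\Delta_s^2:W_0^{2,r}\to W^{-2,r}$ is an isomorphism, so is $A_S:W_0^{2,r}\times L^r\to L^r\times W^{-2,r}$. By similarity, $A_S$ generates an analytic semigroup on the last space. Theorem 2.2 with $\theta=1/2+1/r$ gives (MR) on $(\mathcal X_S,\mathcal D_S)$.

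**Step 2: constant coefficients.** Consider $\operatorname{div}(a\nabla\,\cdot)$ in two cases:

- (D) $a$ is a constant symmetric tensor satisfying the Legendre–Hadamard condition, with Dirichlet conditions;
- (N) $a$ is a constant symmetric positive definite matrix, with the conormal condition.

In both cases the operator generates an analytic semigroup on $L^q$, with domain $D_q\subset W^{2,q}$ defined by the boundary condition [12, Theorem 8.2]. Its adjoint is the realization in $L^{q'}$. By transposition it generates an analytic semigroup on $E=(D_{q'})'$ with domain $L^q$.

The interpolation spaces are known ([1, §§5–7] and reiteration; see also [11, §3]). In case (D), with $\theta=(1+\sigma)/2$,
$$(E,L^q)_{\theta,1}=B^{\sigma-1},\qquad(L^q,D_q)_{\theta,1}=B^{\sigma+1}_D:=\{v\in B^{\sigma+1}\ ;\ v|_{\partial\mathcal F}=0\}.$$
In case (N), with $\theta=\sigma/2$ and because $1/q<\sigma<1+1/q$,
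$$(E,L^q)_{\theta,1}=\tilde B^{\sigma-2},\qquad(L^q,D_q)_{\theta,1}=B^\sigma.$$
In case (N) the operator acts as $\operatorname{Div}(a\nabla\,\cdot)$, by density of $D_q$. Theorem 2.2 gives (MR) on these two pairs of spaces.

**Step 3: variable coefficients.** Let $L_1v=m^{-1}\operatorname{div}(a\nabla v)$, where $aM=\mathbb S(MF^{-1})\mathbb B$. This tensor belongs to $B^\sigma$ and is of type (D) at each point. Let $P$ be $L_1$ or $L_2$, acting on the corresponding pair of Step 2.

For $y_0\in\overline{\mathcal F}$, let $P_{y_0}$ be the operator with coefficients frozen at $y_0$, and $C_{y_0}$ its (MR) constant for $T\le1$. By (2.1) and Lemma 3.3, there is a ball around $y_0$ such that
$$\|(P-P_{y_0})u\|_{E_0}\le(2C_{y_0})^{-1}\|u\|_{E_1}$$
for all $u\in E_1$ supported in it. Functions supported in this ball thus satisfy the (MR) estimate for $P$.

Take a finite smooth partition of unity subordinate to these balls. For one of its elements $\chi$, we have $\|[L_1,\chi]v\|_{B^{\sigma-1}}\le C\|v\|_{B^\sigma}$. With $u=K/m$, we also have
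$$
[L_2,\chi]K=\frac\kappa{c_v}\big(\operatorname{Div}(u\mathbb A\nabla\chi)+\mathbb A\nabla u\cdot\nabla\chi\big),\qquad\|[L_2,\chi]K\|_{\tilde B^{\sigma-2}}\le C\|K\|_{B^{1/2}},
$$
by (2.1) with $\tau=\pm1/2$. Summing over the partition and using (2.2) proves (2.5) for $P$.

The same argument applies along the segment joining $(a,m)$, or $(\mathbb A,m)$, to its value at one point. By Proposition 2.3, $L_1$ and $L_2$ have (MR).

**Step 4: the coupled system.** Solve first for $[\eta,\zeta]$ and $K$. By (2.3), $\mathcal H\zeta\in L^1(B^{\sigma+1})\cap W^{1,1}(B^{\sigma-1})$. Then $u=v-\mathcal H\zeta$ has to solve $\partial_tu=L_1u+f$ with homogeneous Dirichlet conditions and a known $f\in L^1(B^{\sigma-1})$. Step 3 applies. ∎

**Corollary 3.4.** *If $u\in B^\sigma$ and $\operatorname{Div}(\mathbb A\nabla u)\in L^\infty(\mathcal F)$, then $u\in W^{1,a}(\mathcal F)$ for all $a<\infty$.*

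*Proof.* Since $\mathbb A$ is continuous, $\omega m-\operatorname{Div}(\mathbb A\nabla\,\cdot)$ is an isomorphism from $W^{1,a}$ onto $(W^{1,a'})'$ for $\omega>0$ [3]. For large $\omega$ it is injective on $B^\sigma$, by Step 3 and Proposition 2.3(b). Finally, $W^{1,a}\subset B^\sigma$ for $a\ge q$. ∎

### 3.3. Proof of Theorem 3.1

Fix data $(F^*,m^*,U^*)$. Let $\mathcal A$ and $\Sigma_{\rm lin}$ correspond to $F^*,m^*$, and let $C_0$ be the (MR) constant of $\mathcal A$ for $T\le1$. To obtain regularity in time we introduce a parameter $\lambda$, following Angenent [2]. We replace $F$ in (3.1) by $F^0+\lambda\int_0^t\nabla v$ and set $\mathcal N(U)=\lambda\mathcal G(U)-\mathcal AU$. Assume
$$
T+|\lambda-1|+\|F^0-F^*\|_{B^\sigma}+\|m-m^*\|_{B^\sigma}\le\varepsilon,
$$
and consider the convex set
$$
\mathcal O_{T,\varepsilon}=\Big\{U\in\mathcal W_T\ ;\ \sup_t\|U(t)-U^*\|_{\mathcal X}+\|U\|_{L^1(\mathcal D)}\le\varepsilon\Big\}.
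$$

**Step 1: the Lipschitz estimate.** We claim that, for small $\varepsilon$,
$$
\|\mathcal N(U_1)-\mathcal N(U_2)\|_{L^1(\mathcal X)}\le\frac1{2C_0}\|U_1-U_2\|_{\mathcal W_T}\qquad(U_1,U_2\in\mathcal O_{T,\varepsilon}).\tag{3.5}
$$
A prime denotes the derivative at $U\in\mathcal O_{T,\varepsilon}$ in a direction $U'$ with $\|U'\|_{\mathcal W_T}\le1$. Constants depend on the fixed data, but not on $T$ or $\varepsilon$. By (2.1),
$$
\|F-F^*\|_{L^\infty(B^\sigma)}+\|v\|^2_{L^2(B^\sigma)}+\|\vartheta\|_{L^1(B^\sigma)}+\|\Sigma\|_{L^1(B^\sigma)}\le C\varepsilon,
$$
and $\|F'\|_{L^\infty(B^\sigma)}+\|v'\|_{L^2(B^\sigma)}\le C$. In particular $J>0$. Differentiating (3.2) gives
$$
\Big\|\vartheta'-\frac{K'}{c_vm^*}\Big\|_{L^1(B^\sigma)}+\|\Sigma'-\Sigma_{\rm lin}U'\|_{L^1(B^\sigma)}\le C\sqrt\varepsilon.\tag{3.6}
$$
Together with Lemma 2.1, these bounds show that $\mathcal G'-\mathcal AU'$ is $O(\sqrt\varepsilon)$ in $L^1(\mathcal X)$, apart from the two terms $\Sigma'_{33}$ and $\mathcal P(\Sigma';v,\zeta)$.

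By (3.6), (2.2) and $T\le\varepsilon$, we have $\|\Sigma'\|_{L^1(B^{1/2})}=o(1)$ as $\varepsilon\to0$, uniformly in $U$ and $U'$. This controls $\Sigma'_{33}$.

For the other term, take $\gamma>0$ and choose smooth $(v^\sharp,\zeta^\sharp)$ within distance $\gamma$ of $(v^*,\zeta^*)$ in $B^{\sigma-1}\times\tilde B^{2/r-1}_{r,1}(\mathcal S)$. Write $(v,\zeta)=(v-v^\sharp,\zeta-\zeta^\sharp)+(v^\sharp,\zeta^\sharp)$. The two parts of Lemma 2.1 give
$$
\|\mathcal P(\Sigma';v,\zeta)\|_{L^1(\tilde B^{\sigma-2})}\le C(\varepsilon+\gamma)+C_\gamma\,o(1).
$$
Finally, $(\lambda-1)\mathcal G'=O(\varepsilon)$. Choosing first $\gamma$ and then $\varepsilon$ proves (3.5).

**Step 2: existence.** Let $\Xi(U)$ be the solution of $\partial_tV=\mathcal AV+\mathcal N(U)$, $V(0)=U^0$, and put $U_L=e^{t\mathcal A}U^*$. Choose $T<\varepsilon$ so small that $U_L\in\mathcal O_{T,\varepsilon/2}$, and that $C_0\|\mathcal N(U_L)\|_{L^1(0,T;\mathcal X)}<\varepsilon/4$ for the parameters $(1,F^*,m^*)$.

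For $(\lambda,F^0,m,U^0)$ near $(1,F^*,m^*,U^*)$ we then have $\|\Xi(U_L)-U_L\|_{\mathcal W_T}<\varepsilon/4$. By (3.5), $\Xi$ is a contraction of the closed ball of centre $U_L$ and radius $\varepsilon/2$. Its fixed point is smooth in the parameters, by the implicit function theorem.

**Step 3: uniqueness and continuation.** Two solutions with data $(F^*,m^*,U^*)$ both lie in $\mathcal O_{T',\varepsilon}$ for small $T'$. By (3.5) they agree on $[0,T']$. The system can be restarted from $(F(t_0),m,U(t_0))$, so they agree on their common interval of existence.

On a compact interval of existence, the states $(F(t),U(t))$ form a compact set. Step 2 gives a common existence time on a neighbourhood of this set. Composing finitely many smooth solution maps proves the smooth dependence.

**Step 4: regularity in time.** For $\lambda\le1$ close to $1$, uniqueness shows that the fixed point is $t\mapsto U(\lambda t)$. Differentiating at $\lambda=1$ gives $t^j\partial_t^jU\in L^1(0,T;\mathcal D)$ for all $j$. Hence $U\in C^\infty((0,T];\mathcal D)$. Restarting as in Step 3 extends this to every compact interval of existence. ∎

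### 3.4. Proof of Theorem 1.1

Apply Theorem 3.1 with $F^0=\nabla X^0$. Embeddings form an open set in $C^1(\overline{\mathcal F})$, so $X(t)$ remains an embedding on a maximal interval $[0,T_*)$. Its boundary value is $\mathrm{Id}+\mathcal T\eta(t)$, so it maps $\mathcal F$ onto $\mathcal F(\eta(t))$. This proves existence, uniqueness and assertion 1.

**Assertion 2.** For $t>0$, the function $\operatorname{div}\Sigma=m\partial_tv$ is bounded. Thus (2.4) applies, and subtracting $\partial_t(m|v|^2/2)=v\cdot\operatorname{div}\Sigma$ from the equation for $K$ gives (3.3). Corollary 3.4 yields $\vartheta(t)\in W^{1,a}$. The isomorphism in its proof depends continuously on $\mathbb A$, which gives continuity in time. Since $X$ is $C^1$ in $(t,y)$ for $t>0$, the weak formulations transform into those of (1.1)–(1.2).

**Assertion 3.** Define $\underline\vartheta(t)$ by
$$
c_v\frac{d\underline\vartheta}{dt}=-R_0\|\operatorname{tr}G\|_{L^\infty}|\underline\vartheta|-\frac{\pi_0^2}{4\nu}\|1/\rho\|_{L^\infty},\qquad\underline\vartheta(0)=\inf\vartheta^0.\tag{3.7}
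$$
It suffices to prove $\vartheta\ge\underline\vartheta$. Since $\mathbb S(G):G-\pi_0\operatorname{tr}G\ge-\pi_0^2/(4\nu)$, the function $u=\underline\vartheta-\vartheta$ satisfies
$$c_vm\,\partial_tu-\kappa\operatorname{Div}(\mathbb A\nabla u)\le-R_0m\,u\operatorname{tr}G.$$
Testing with $u_+$ gives $\|u_+(t)\|_{L^2}\le C\|u_+(t')\|_{L^2}$ for $0<t'<t\le T$.

Suppose first that $U^0\in\mathcal D$, and take the data themselves as $(F^*,m^*,U^*)$. For small $h$, the constant function $U^0$ belongs to $\mathcal O_{h,\varepsilon}$, and $\|\mathcal G(U^0)\|_{L^1(0,h;\mathcal X)}\le Ch$. By (3.5), $\|U-U^0\|_{\mathcal W_h}\le Ch$. So $U(t_j)$ is bounded in $\mathcal D$ along some sequence $t_j\to0$. By compactness $\vartheta(t_j)\to\vartheta^0$ in $L^2$, and therefore $u_+=0$.

In general we may assume $a<\infty$. Keep $F^0$ and $m$ fixed, and approximate:

- the plate data by elements of $C_c^\infty(\mathcal S)$;
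- $v^0$ in $L^a$ by smooth fields with the matching boundary values;
- $\vartheta^0$ in $L^{a/2}$ by smooth functions that are at least $\inf\vartheta^0$.

These data lie in $\mathcal D$. They converge in $\mathcal X$, because $L^a\subset B^{\sigma-1}$ and $L^{a/2}\subset\tilde B^{\sigma-2}$. Theorem 3.1 allows us to pass to the limit in the inequality.

**Assertion 4.** By Sobolev embedding, the solution of [16, Theorem 3.1] belongs to $\mathcal W_{t_0}$ for some $t_0>0$, and it solves (3.4). It therefore coincides with ours on $[0,t_0]$. In particular $m\in W^{1,q_0}$ and $X(t_0)\in W^{2,q_0}$.

On $[t_0,T]$ we regard $\partial_tv$, $\vartheta$ and $\zeta$ as given, with the regularity of assertion 2. For an orientation preserving embedding $Y\in W^{2,q_0}$, let $\Sigma[Y,u]$ be the stress in (3.2) with $(F,v)$ replaced by $(\nabla Y,u)$ and $\vartheta$ unchanged. Let $u=\Phi(t,Y)$ solve
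$$\operatorname{div}\Sigma[Y,u]=m\partial_tv(t),\qquad u|_{\partial\mathcal F}=\mathcal T\zeta(t).$$
This is a strongly elliptic system with coefficients in $W^{1,q_0}$, $q_0>3$. It is coercive by Korn's inequality in $Y(\mathcal F)$. Hence $\Phi(t,Y)\in W^{2,q_0}$ is well defined, continuous, and locally Lipschitz in $Y$.

Solve $\partial_tY=\Phi(t,Y)$, $Y(t_0)=X(t_0)$, in $W^{2,q_0}$. Since $\nabla v$ and $\vartheta$ are bounded, the energy estimate gives $\|\Phi(t,Y)-v\|_{H^1}\le C\|Y-X\|_{H^1}$. By Gronwall's lemma, $Y=X$ as long as $Y$ exists.

The matrices $\nabla X(t)$, $t\in[t_0,T]$, form a compact subset of $C^0$. So the $W^{2,q_0}$ estimate for the system in nondivergence form holds with a uniform constant. Derivatives of the coefficients multiply only bounded functions, and therefore
$$\|\partial_tX\|_{W^{2,q_0}}=\|v\|_{W^{2,q_0}}\le C(1+\|X\|_{W^{2,q_0}}).$$
It follows that $Y$ extends to $[t_0,T]$.

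Thus $v\in C^0([t_0,T];W^{2,q_0})$ and $\rho,\mathbb A\in C^1([t_0,T];W^{1,q_0})$. Elliptic regularity in (3.3) and in the plate equation gives $\vartheta\in C^0([t_0,T];W^{2,q_0})$ and $\eta\in C^0([t_0,T];W^{4,q_0})$. The time derivatives are controlled by assertion 2. ∎

**Remark 3.5.** The Eulerian fields do not depend on the choice of $X^0$. Another choice has the form $X^0\circ\Psi$, with $\nabla\Psi\in B^\sigma$ and $\Psi=\mathrm{Id}$ on $\partial\mathcal F$. With $j=\det\nabla\Psi$, the substitution $(m,v,K)\to(j\,m\circ\Psi,\ v\circ\Psi,\ j\,K\circ\Psi)$ preserves (3.4). It is bounded on $B^\sigma$ and $B^{\sigma\pm1}$ by interpolation, the chain rule and duality. It is bounded on $\tilde B^{\sigma-2}$ because the elements of this space are of the form $\omega u-\operatorname{Div}\nabla u$ with $u\in B^\sigma$. Uniqueness gives the claim.

## 4. Global in time existence

### 4.1. Change of unknowns and linearization

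The limit constants $\rho_\infty,\vartheta_\infty$ are treated as unknowns, and $\pi_\infty,\eta_\infty$ are defined from them as in (1.5). Set
$$Z=[\varrho,v,k,\xi,\zeta]=[\rho-\rho_\infty,\ U-U_\infty],\qquad\theta=\frac k{c_vm}-\frac{|v|^2}{2c_v},$$
$$\Sigma^\flat=\big(\mathbb S(G)-R_0(\vartheta_\infty\varrho+\rho_\infty\theta+\varrho\theta)I\big)\mathbb B.$$
Then $\Sigma=\Sigma^\flat-\pi_\infty\mathbb B$. We have $\operatorname{div}\mathbb B=0$, and $\mathbb B_{33}=1$ on $\Gamma_S$. By (2.4), $\mathcal P(\mathbb B;v,\zeta)=J\operatorname{tr}G=\partial_tJ$. Consequently (3.4), together with $\rho=m/J$, is equivalent to
$$
\begin{cases}
\partial_t\varrho=-(\rho_\infty+\varrho)\operatorname{tr}G,\qquad\partial_tv=m^{-1}\operatorname{div}\Sigma^\flat,\\
\partial_tk=\kappa\operatorname{Div}(\mathbb A\nabla\theta)+\mathcal P(\Sigma^\flat;v,\zeta)-\pi_\infty J\operatorname{tr}G,\\
\partial_t[\xi,\zeta]=A_S[\xi,\zeta]-[0,\Sigma^\flat_{33}],
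\end{cases}\tag{4.1}
$$
with $Z(0)=[\rho^0-\rho_\infty,\ U^0-U_\infty]$.

### 4.2. The fluid-structure operator

In this subsection and the next, $F,J,\mathbb A,\mathbb B$ are computed from $\bar X$, and $m=\bar\rho J$. We write
$$d=\operatorname{tr}G,\qquad\theta=\frac k{c_vm},\qquad\bar\Sigma=\big(\mathbb S(G)-R_0(\bar\vartheta\varrho+\bar\rho\theta)I\big)\mathbb B.$$
The linearization of (4.1) is the operator
$$
\mathcal A_{FS}Z=\big[-\bar\rho d,\ \ m^{-1}\operatorname{div}\bar\Sigma,\ \ L_2k-\bar\pi Jd,\ \ A_S[\xi,\zeta]-[0,\bar\Sigma_{33}]\big]
$$
on $\hat{\mathcal X}=B^\sigma\times\mathcal X$, with domain $\hat{\mathcal D}=B^\sigma\times\mathcal D$.

**Proposition 4.1.** *The operator $\mathcal A_{FS}$ has (MR). For $\operatorname{Re}\lambda\ge0$, the operator $\lambda-\mathcal A_{FS}:\hat{\mathcal D}\to\hat{\mathcal X}$ is Fredholm of index zero.*

*Proof.* The operator $[\varrho,U]\mapsto[-\bar\rho d,\mathcal AU]$ has (MR), by Theorem 3.2 and integration of the first equation. Its difference with $\mathcal A_{FS}$ is bounded in $\hat{\mathcal X}$ by $C(\|\varrho\|_{B^\sigma}+\|v\|_{B^{3/2}}+\|k\|_{B^{1/2}})$. So (2.2) and Proposition 2.3 give (MR).

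The norm
$$|Z|=\|\varrho\|_{B^{1/2}}+\|v\|_{B^{3/2}}+\|k\|_{B^{1/2}}+\|[\xi,\zeta]\|_{\mathcal X_S}$$
is compact relative to that of $\hat{\mathcal D}$. We claim that
$$
\|Z\|_{\hat{\mathcal D}}\le C_\lambda\big(\|(\lambda-\mathcal A_{FS})Z\|_{\hat{\mathcal X}}+|Z|\big).\tag{4.2}
$$
The components $k,\xi,\zeta$ satisfy this bound, by Proposition 2.3(b) applied to $L_2$ and $A_S$. With $u=v-\mathcal H\zeta\in B_D^{\sigma+1}$, it remains to estimate the solutions of
$$
\lambda\varrho+\bar\rho\operatorname{tr}(\nabla uF^{-1})=f_1,\qquad\operatorname{div}\big((\mathbb S(\nabla uF^{-1})-R_0\bar\vartheta\varrho I)\mathbb B\big)=f_2.
$$
The required estimate is
$$
\|\varrho\|_{B^\sigma}+\|u\|_{B^{\sigma+1}}\le C\big(\|f_1\|_{B^\sigma}+\|f_2\|_{B^{\sigma-1}}+\|\varrho\|_{L^q}+\|u\|_{B^\sigma}\big).\tag{4.3}
$$

For constant $F$, a linear change of variables reduces to $F=I$ in a smooth domain. If $\lambda=0$ we have the Stokes system. Then (4.3) follows by interpolating its estimates in $L^q\times W_0^{1,q}$ and $W^{1,q}\times W^{2,q}$ [20, Chapter I, Proposition 2.3].

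If $\lambda\ne0$, eliminating $\varrho$ gives the operator $\mu\Delta+z\nabla\operatorname{div}$, where $z=\mu+\alpha+R_0\bar\rho\bar\vartheta/\lambda$ has positive real part. This operator is an isomorphism from $W^{2,a}\cap W_0^{1,a}$ onto $L^a$ for $1<a<\infty$ [11, §3]. By duality and interpolation it is one from $B_D^{\sigma+1}$ onto $B^{\sigma-1}$, which gives (4.3).

For $F\in B^\sigma$ we freeze the coefficients with Lemma 3.3, as in Step 3 of the proof of Theorem 3.2. The commutators with cut-off functions are bounded in $B^\sigma\times B^{\sigma-1}$ by $C(\|\varrho\|_{L^q}+\|u\|_{B^\sigma})$. This proves (4.3), and hence (4.2).

By (4.2), $\lambda-\mathcal A_{FS}$ is semi-Fredholm on the closed right half-plane. Its index is constant there, and it vanishes for large $\lambda$. ∎

### 4.3. Exponential stability of the fluid-structure semigroup

Define
$$\ell_1(Z)=\int_{\mathcal F}J\varrho+\bar\rho\int_{\mathcal S}\xi,\qquad\ell_2(Z)=\langle k,1\rangle+\bar\pi\int_{\mathcal S}\xi,\qquad\mathcal X_{\rm m}=\ker\ell_1\cap\ker\ell_2,$$
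and, for scalars $a,b$,
$$z_{a,b}=[a,\ 0,\ c_vmb,\ R_0(\bar\vartheta a+\bar\rho b)w,\ 0].$$

**Theorem 4.2.** *The kernel of $\mathcal A_{FS}$ consists of the vectors $z_{a,b}$, and $\hat{\mathcal X}=\ker\mathcal A_{FS}\oplus\mathcal X_{\rm m}$. The semigroup leaves $\mathcal X_{\rm m}$ invariant and is exponentially stable on it.*

*Proof.* **Step 1: eigenvalues.** Let $\mathcal A_{FS}Z=\lambda Z$ with $\operatorname{Re}\lambda\ge0$. By Corollary 3.4, $\theta\in H^1$. A star denotes complex conjugation. Test the fluid and plate equations with $mv^*$ and $\zeta^*$, and use $\bar\rho d=-\lambda\varrho$ and $\zeta=\lambda\xi$. This gives
$$
\begin{aligned}
&\operatorname{Re}\lambda\Big(\int m|v|^2+\frac{R_0\bar\vartheta}{\bar\rho}\int J|\varrho|^2+\|\zeta\|_{L^2}^2+\|\Delta_s\xi\|_{L^2}^2\Big)\\
&\qquad+\int J\,\mathbb S(G):G^*+\|\nabla_s\zeta\|_{L^2}^2=R_0\bar\rho\operatorname{Re}\int Jd\,\theta^*.
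\end{aligned}\tag{4.4}
$$
The heat equation gives
$$
c_v\operatorname{Re}\lambda\int m|\theta|^2+\kappa\int\mathbb A\nabla\theta\cdot\nabla\theta^*=-\bar\pi\operatorname{Re}\int Jd\,\theta^*.\tag{4.5}
$$
If $\bar\pi>0$, then (4.5) shows that the right side of (4.4) is nonpositive. If $\bar\pi=0$, then $\theta$ is constant and $\lambda\theta=0$. Since $\bar\rho d=-\lambda\varrho$, that right side vanishes.

In both cases $\zeta=0$, and $v=0$ by Korn's inequality. Then $d=0$, and $\theta$ is constant by (4.5). The momentum equation shows that $\varrho$ is constant, and the plate equation gives $Z=z_{\varrho,\theta}$. These vectors lie in the kernel. So there is no nonzero eigenvalue with $\operatorname{Re}\lambda\ge0$.

**Step 2: the decomposition.** Since $\int Jd=\int_{\mathcal S}\zeta$, both $\ell_i$ vanish on the range of $\mathcal A_{FS}$. In particular $\mathcal X_{\rm m}$ is invariant.

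Put $V=\int J$, $\omega=\int w=\|\Delta_sw\|_{L^2}^2>0$ and $p=R_0(\bar\vartheta a+\bar\rho b)$. If $z_{a,b}\in\mathcal X_{\rm m}$, then $Va=-\bar\rho\omega p$ and $c_v\bar\rho Vb=-\bar\pi\omega p$. Hence
$$p\Big(1+\frac{R_0\omega}V\Big(\bar\rho\bar\vartheta+\frac{\bar\pi}{c_v}\Big)\Big)=0,$$
so $p=a=b=0$. This proves the direct sum decomposition.

By Proposition 4.1 the range of $\mathcal A_{FS}$ has codimension two, so it equals $\mathcal X_{\rm m}$. With Step 1, we conclude that the part of $\mathcal A_{FS}$ in $\mathcal X_{\rm m}$ has no spectrum in $\operatorname{Re}\lambda\ge0$. Its semigroup is analytic, hence exponentially stable. ∎

### 4.4. Proof of Theorem 1.2

The argument is a variant of the generalized principle of linearized stability [19]. Take $\beta>0$ below the decay rate in Theorem 4.2, and set
$$
\mathcal Y=e^{-\beta t}\big(L^1(0,\infty;\hat{\mathcal D})\cap W^{1,1}(0,\infty;\hat{\mathcal X})\big),\qquad\mathcal R=e^{-\beta t}L^1(0,\infty;\hat{\mathcal X}).
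$$
We first show that
$$
(Z,a,b)\mapsto\big(\partial_tZ-\mathcal A_{FS}Z,\ Z(0)+z_{a,b}\big)\tag{4.6}
$$
is an isomorphism from $\mathcal Y\times\mathbb R^2$ onto $\mathcal R\times\hat{\mathcal X}$. Decompose according to Theorem 4.2. On $\mathcal X_{\rm m}$, (2.6) and exponential stability give $\|e^{t\mathcal A_{FS}}z\|_{\mathcal Y}\le C\|z\|_{\hat{\mathcal X}}$, and Duhamel's formula handles the source term.

On the kernel, the only decaying solution of $\partial_tZ_0=f_0$ is $Z_0(t)=-\int_t^\infty f_0$. It belongs to $\mathcal Y$ by Fubini's theorem. The initial condition then determines $(a,b)$.

Now denote the right side of (4.1) by $\hat{\mathcal G}$, with $m=\rho^0\det F^0$, and consider
$$
(Z,\rho_\infty,\vartheta_\infty;F^0,\rho^0,U^0)\mapsto\big(\partial_tZ-\hat{\mathcal G},\ \ Z(0)+[\rho_\infty,U_\infty]-[\rho^0,U^0]\big).
$$
Let $Z$ be small in $\mathcal Y$ and $F^0$ close to $\nabla\bar X$. Then $F$ is close to $\nabla\bar X$ in $C_b^0([0,\infty);B^\sigma)$, and $\varrho,G,\theta,\Sigma^\flat$ belong to $e^{-\beta t}L^1(B^\sigma)$. By (2.1) and Lemma 2.1, the map is smooth with values in $\mathcal R\times\hat{\mathcal X}$.

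The map vanishes at the reference equilibrium. Moreover $\hat{\mathcal G}=0$ whenever $Z=0$, for all values of the parameters. So its derivative in $(Z,\rho_\infty,\vartheta_\infty)$ at that point is (4.6).

The implicit function theorem yields a solution of (4.1) with the asserted bound. Since $\|X(t)-\bar X\|_{C^1}\le C\delta$, the map $X(t)$ is an embedding for all $t$ when $R$ is small. By uniqueness, this is the solution of Theorem 1.1. ∎

## 5. Optimality of the range

In this section $X^0=\mathrm{Id}$, $\eta_1^0=0$ and $m=\bar\rho$.

**Definition 5.1.** A *Lipschitz solution* on $(0,T)$ consists of functions
$$
v\in L^1(0,T;C^1(\overline{\mathcal F}))\cap L^\infty_{\rm loc}((0,T];C^1(\overline{\mathcal F})),\qquad\vartheta\in L^1(0,T;C^0(\overline{\mathcal F}))\cap L^1_{\rm loc}((0,T];H^1),
$$
with $\vartheta$ bounded below, $J>0$, $v|_{\partial\mathcal F}=\mathcal T\zeta$ and $\eta=\int_0^t\zeta$. Equation (3.3) must hold against Lipschitz test functions compactly supported in $(0,T)\times\overline{\mathcal F}$. The plate equation, with initial velocity $\eta_2^0$, must hold against $C_c^\infty([0,T)\times\mathcal S)$. The momentum equation is not needed below.

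### 5.1. Construction of the data

We may assume $0\in\mathcal S$. Take a real $g\in C_c^\infty(\{1/2<|s|<1\})$ with $\|g\|_{L^2}=1$. The functions $g_k=2^kg(2^k\cdot)$ have disjoint supports. Let $I_n=\{k\in\mathbb N\ ;\ 2^n\le k<2^{n+1}\}$, and consider only $n\ge n_0$. Here $n_0$ is so large that $\mathcal F\cap B(0,10\cdot2^{-2^{n_0}})$ is a half-ball whose flat face lies in $\Gamma_S$. Set
$$
a_n=\sum_{k\in I_n}2^{-k/2}g_k,\qquad\zeta_n=2^{-n/3}N_n^{1/2}a_n\cos N_ns_1,\qquad h_k=N_n^{-5/2}g_k\cos N_ns_1\quad(k\in I_n).
$$
Then $\|a_n\|_{L^4}=2^{n/4}\|g\|_{L^4}$.

For $f\in C_c^\infty(\mathbb R^2)$ and $\tau<0$, the dyadic blocks of $f\cos Ns_1$ away from frequency $N$ contribute $O(N^{-\infty})$ to its Besov norm. Hence
$$\limsup_{N\to\infty}N^{-\tau}\|f\cos Ns_1\|_{B^\tau_{a,1}}\le C\|f\|_{L^a}.$$
We can therefore choose $N_n\ge2^{2^{n+1}}$ so large that
$$
\|\zeta_n\|_{B^{-1/2}_{4,1}}\le C2^{-n/12},\qquad\|\zeta_n\|_{B^{-1/2-1/n}_{\infty,1}}\le2^{-n},\tag{5.1}
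$$
and that, for $k\in I_n$, $i=1,2$ and $j=0,1,2$,
$$
\|\partial_1^i\Delta_s^jh_k\|_{L^2}\le N_n^{i+2j-5/2},\qquad\|\partial_1h_k\|_{L^2}^2\ge\tfrac14N_n^{-3}.\tag{5.2}
$$
The convergence statements of Theorem 1.3 follow from (5.1) and Sobolev embedding. With $\psi_k=-\partial_1^2h_k$, (5.2) gives $\langle\zeta_n,\psi_k\rangle\ge\frac142^{-n/3-k/2}$. Thus
$$
\sum_{k\in I_n}2^k\langle\zeta_n,\psi_k\rangle^2\ge\tfrac1{16}2^{n/3}.\tag{5.3}
$$

### 5.2. A lower bound for the temperature

**Proposition 5.2.** *There are $\varepsilon_0,c>0$ with the following property. Suppose $4^{1-2^n}\le T\le1$, and $\eta_2^0=\zeta_n$ near $\operatorname{supp}a_n$. Consider a Lipschitz solution on $(0,T)$ with $\int_0^T\|\nabla v\|_{L^\infty}\le\varepsilon_0$ and $\vartheta\ge-M$, where $M\ge1$. Then*
$$\Theta:=M+\|\vartheta\|_{L^1(0,T;L^\infty)}\ge c\,2^{n/6}.$$

*Proof.* Put $b(t)=\|\nabla v(t)\|_{L^\infty}$, and note that $|F-I|\le\varepsilon_0$. For $k\in I_n$ and $\ell=2^{-k}$, define
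$$Q_k=\{|s|<\ell,\ -\ell<y_3<0\},\qquad E_k=\int_0^{\ell^2}\!\!\int_{Q_k}|G^{\rm sym}|^2\in[0,\infty],$$
where $G^{\rm sym}$ is the symmetric part of $G$.

**Step 1: the temperature controls the dissipation.** Since $|\vartheta|+1\le2(\vartheta+2M)$, the right side of (3.3) is at least $c|G^{\rm sym}|^2-Cb(\vartheta+2M)$. For a suitable constant $C_1$, the positive function $\theta=(\vartheta+2M)\exp(C_1\int_0^tb)$ thus satisfies
$$
c_v\bar\rho\,\partial_t\theta-\kappa\operatorname{Div}(\mathbb A\nabla\theta)\ge c|G^{\rm sym}|^2.\tag{5.4}
$$
Let $y_*=-\ell e_3$, $z=X(t,y)-X(t,y_*)$ and $R(t)=4\ell\exp(2\int_0^tb)$. Define
$$\varphi=\big(1-|z|^2/R^2\big)_+^2\quad\text{in }\mathcal F\cap B(0,10\ell),\qquad\varphi=0\quad\text{elsewhere}.$$
The half-ball is convex, so $|z-(y-y_*)|\le\varepsilon_0|y-y_*|$ there. For small $\varepsilon_0$, the function $\varphi$ has the following properties.

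- It is supported in $|y-y_*|\le5\ell$, and $\varphi\ge1/2$ on $Q_k$.
- $\partial_t\varphi\ge0$, because $|\partial_tz|\le2b|z|$.
- In the variable $x=X(t,y)$, its outer normal derivative on the plate is nonpositive. Indeed, on its support, $z\cdot[-\nabla_s\eta,1]^\top\ge\ell-C\varepsilon_0\ell\ge0$.
- Where $\varphi>0$, we have $\Delta_x\varphi=(8-20\sqrt\varphi)/R^2\ge-13\varphi/R^2$.

The last two properties and an integration by parts in $x$ give $\int\mathbb A\nabla\theta\cdot\nabla\varphi\le C\ell^{-2}\int\theta\varphi$. By (5.4), the nonnegative function $\Lambda(t)=\int\theta\varphi$ satisfies, in the sense of distributions,
$$\frac{d\Lambda}{dt}\ge-C\ell^{-2}\Lambda+c\int_{Q_k}|G^{\rm sym}|^2.$$
Hence $cE_k\le\Lambda(t)\le C\ell^3\|\theta(t)\|_{L^\infty}$ for almost every $t\in(\ell^2,4\ell^2)$. These time intervals are disjoint for different $k$. Integrating over them and summing, we obtain
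$$
\sum_{k\in I_n}2^kE_k\le C\Theta.\tag{5.5}
$$

**Step 2: the dissipation controls the plate velocity.** Fix $t$. Since $F$ is close to $I$, there is a skew-symmetric matrix $\Omega$ such that $u=v-\Omega X$ has a symmetric mean gradient on $Q_k$. We have $(\nabla uF^{-1})^{\rm sym}=G^{\rm sym}$. Korn's inequality on $Q_k$ is scale invariant, so for small $\varepsilon_0$ it gives
$$\|\nabla u\|_{L^2(Q_k)}\le C\|G^{\rm sym}\|_{L^2(Q_k)}.$$

On the top of $Q_k$, the function $u_3-\zeta=-\Omega_{31}s_1-\Omega_{32}s_2$ is linear. Put $N=N_n\ge1/\ell$ and $\chi(y_3)=(1+Ny_3)_+$. For $h\in C_c^\infty(\{|s|<\ell\})$, we then have
$$
\int\zeta\,\partial_1^2h\,ds=\int_{Q_k}\big(\chi\,\partial_3u_3\,\partial_1^2h-\chi'\,\partial_1u_3\,\partial_1h\big)\,dy.
$$
Taking $h=\Delta_s^jh_k$ and using (5.2) gives
$$
\Big|\int\zeta\,\Delta_s^j\psi_k\,ds\Big|\le CN^{2j-1}\|G^{\rm sym}\|_{L^2(Q_k)}\qquad(j=0,1,2).\tag{5.6}
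$$

**Step 3: return to the initial velocity.** Take $\phi\in C_c^\infty([0,1))$ with $\phi(0)=1$, and test the plate equation with $\phi(N^2t)\psi_k(s)$:
$$
\langle\zeta_n,\psi_k\rangle=\iint\Big(-N^2\phi'\zeta\psi_k-\phi\,\zeta\Delta_s\psi_k+\phi\,\eta\Delta_s^2\psi_k+\phi\,(\Sigma_{33}+\pi_e)\psi_k\Big).
$$
We have $\eta=\int_0^t\zeta$ and $\int_0^{N^{-2}}\|G^{\rm sym}\|_{L^2(Q_k)}\,dt\le N^{-1}E_k^{1/2}$. By (5.6), each of the first three terms is at most $CE_k^{1/2}$ in absolute value. The last is at most $C\Theta\ell$, because $|\Sigma_{33}|\le C(1+b+|\vartheta|)$ and $\|\psi_k\|_{L^1}\le C\ell$. With (5.3) and (5.5), we conclude that
$$
2^{n/3}\le C\sum_{k\in I_n}\big(2^kE_k+2^{-k}\Theta^2\big)\le C\Theta^2.\qquad∎
$$

### 5.3. Proof of Theorem 1.3

Suppose that a Lipschitz solution exists for $\eta_2^0=\sum\zeta_n$. Decrease $T$ so that $T\le1$ and $\int_0^T\|\nabla v\|_{L^\infty}\le\varepsilon_0$. Proposition 5.2 then applies for all large $n$ and gives $\Theta=\infty$, a contradiction. This proves assertion 1.

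In assertion 2, suppose that the first two alternatives fail. By Theorem 1.1, the solution is a Lipschitz solution on $(0,1/n)$. By (3.7), its temperature has a lower bound $-M$ independent of $n$. Proposition 5.2 gives
$$\|\vartheta\|_{L^1(0,1/n;L^\infty)}\ge c\,2^{n/6}-M\ge n$$
for large $n$. ∎
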